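\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{sat}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}

\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\vn}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\QED}{\hfill $\Box$}

\begin{document}

\title[Extremes of vector-valued Gaussian processes: two-sided estimates]
{Extremes of vector-valued Gaussian processes:\\ dimension-free two-sided estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $X_1,\ldots,X_n$ be independent copies of an arbitrary centered Gaussian process with unit variance, and let $\Psi$ be the standard normal tail. We determine
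\[
\log\frac{\pk{\exists_{t\in T}\forall_{i=1,\ldots,n}\, X_i(t)>u}}{\Psi(u)^n}
\]
up to universal multiplicative and additive constants, for every index set $T$, every $n$ and every real $u$. No stationarity, smoothness or entropy condition is imposed. The answer balances the metric complexity of the process against a two-point probability. The same formula holds for dependent coordinates with a separable covariance and non-negative thresholds, and a variant covers non-constant variances and trends. We also obtain a geometric criterion for a conjunction to be likely. Equivalently, we find the order of the storage capacity of the perceptron for every weight set on the sphere and every margin.

\section{Introduction}

Let $\{X(t),t\in T\}$ be a centered Gaussian process with unit variance, and let $\vk X(t)=(X_1(t),\ldots,X_n(t))$ consist of $n$ independent copies of it. A {\it conjunction} at level $u$ is a point $t$ at which all coordinates exceed $u$. The probability that one exists is
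\begin{equation}\label{aim}
p_{n,u}=\pk{\exists_{t\in T}\forall_{i=1,\ldots,n}\,X_i(t)>u}
=\pk{\sup_{t\in T}\min_{1\le i\le n}X_i(t)>u}.
\end{equation}
It was introduced for brain imaging by Worsley and Friston \cite{WF}. If $T$ is a subset of the unit sphere and $X_i(t)=\langle G_i,t\rangle$ with standard Gaussian vectors $G_i$, then \eqref{aim} is also the probability that the perceptron with weight set $T$ stores $n$ random patterns with margin $u$.

D\c{e}bicki, Hashorva, Ji and Tabi\'s \cite{DHJT} found the exact asymptotics of such probabilities for fixed $n$ and $u\to\infty$, when $T$ is an interval and the correlations behave locally like powers. In their stationary case $p_{n,u}$ is asymptotic to $\Psi(u)^n$ times a constant times a power of $u$. They also gave vector forms of the Slepian, Borell-TIS and Piterbarg inequalities. Dependent coordinates were treated in \cite{DHW} and smooth fields in \cite{Pham}; see \cite{ISN,survey} for recent developments. These asymptotic results rest on a local expansion of the covariance, and they keep $n$ fixed. The logarithmic asymptotics of \cite{DKMR} need little regularity, but they do not detect the factor that multiplies $\Psi(u)^n$.

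For scalar processes there is a second kind of theory, which describes {\it every} Gaussian process up to universal constants. Its central result is the Fernique-Talagrand theorem on $\E\sup X$; see \cite{LT}. Mourtada \cite{Mourtada} proved a result of this kind for the Wills functional, which is closely tied to the tail of the supremum \cite{Vitale}. He expressed its logarithm through covering numbers and local Gaussian widths. We are not aware of a counterpart for $\sup_t\min_iX_i(t)$ with constants independent of $n$. Gordon's inequality \cite{Gordon85,Gordon88} gives bounds in one direction, and the Gaussian width is known to locate the phase transition in convex problems \cite{ALMT}. Here $T$ need not be convex, and for negative $u$ the width alone does not determine the answer.

This paper provides such a counterpart. Let $N(\vn)$ be the covering number of $T$ in the canonical metric, let $w(\vn)$ be the largest expected supremum of $X$ over a set of diameter $\vn$, and let $h=h(u)$ be the normal hazard rate at $u$. We show that, with universal constants,
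\begin{equation}\label{headline}
1+\log\frac{p_{n,u}}{\Psi(u)^n}\ \asymp\
1+\min\Bigl\{n|\log\Psi(u)|,\ \inf_{0<\vn\le1}\Bigl(\log N(\vn)+\frac{w(\vn)^2}{\vn^2}+nh\vn+nh^2\vn^2\Bigr)\Bigr\}
\end{equation}
for all $X$, $n$ and $u\in\R$. Thus \eqref{headline} is a two-sided Piterbarg inequality without regularity assumptions. It is a case of Theorem \ref{main}, in which the orthant may be replaced by any convex set that is mapped into itself by dilations. This includes convex cones, and conjunctions of coordinates with an arbitrary correlation matrix at non-negative levels.

Theorem \ref{threshold} shows that conjunctions stop being likely when $n|\log\Psi(u)|$ reaches the order of $1+\log N(\vn)+w(\vn)^2/\vn^2$ at the single scale $\vn=1/\max(1,-u)$. For the sphere and the discrete cube, capacity estimates were known, often with better constants; see \cite{Stojnic,MZZ,KR,Tal99}. Theorem \ref{threshold} applies to all weight sets.

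Two ideas are borrowed. The combination of covering numbers with local widths is the one used in \cite{Mourtada}. Our lower bounds use Neeman's multivariate form \cite{Neeman} of Borell's noise stability theorem \cite{Borell}, whose short proof we include. The step that makes the bounds meet is a dimension-free comparison of the noise stability of the target set with the Gaussian measure of its neighbourhoods (Lemmas \ref{thick} and \ref{parallel}). We do not identify the constants in \eqref{headline}, so the exact asymptotics quoted above remain more precise where they apply.

{\it The organization of the paper:} Section 2 fixes the notation and lists the classical tools. Section 3 estimates the two-point exponent that enters our formula. Section 4 states the results, first for constant and then for general variance. Section 5 contains the proofs.

\section{Notation and preliminaries}

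The letters $c,C,C_1,\ldots$ denote positive universal constants, and $c,C$ may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. The standard normal density, distribution function and tail are $\varphi,\Phi,\Psi$. Put
\[
h(u)=\frac{\varphi(u)}{\Psi(u)},\qquad \kappa(u)=\max(1,-u).
\]
The standard Gaussian measure on $\R^n$ is $\gamma$, the closed Euclidean unit ball is $B$, and $\vk Z$ has law $\gamma$.

The process $X$ has correlation function $r$ and canonical metric $d(s,t)=\sqrt{2-2r(s,t)}$. Let $N(\vn)$ be the least number of sets of diameter at most $\vn$ that cover $T$, and define
\[
w(\vn)=\sup\Bigl\{\E\max_{t\in A}X(t):\ A\subset T\text{ finite},\ \operatorname{diam}A\le\vn\Bigr\},\qquad
\cE(\vn)=\log N(\vn)+\frac{w(\vn)^2}{\vn^2}.
\]
Infinite values are allowed. By the Fernique-Talagrand theorem, $w(\vn)$ is determined up to constants by an explicit functional of the metric $d$.

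Throughout, $K\subset\R^n$ is a convex Borel set with $\gamma(K)>0$. We set $L_K=-\log\gamma(K)$ and
\[
p(K)=\sup_{A\subset T\text{ finite}}\pk{\exists_{t\in A}\ \vk X(t)\in K}.
\]
If $T$ is a separable metric space, the paths are continuous and $K$ is open, then $p(K)=\pk{\exists_{t\in T}\,\vk X(t)\in K}$. In general we read \eqref{aim} as $p_{n,u}=p((u,\infty)^n)$. We call $K$ {\it admissible} if one of the following holds:
\begin{itemize}
\item[\textbf{A1:}] $aK\subset K$ for every $a\ge1$;
\item[\textbf{A2:}] $K=\prod_{i=1}^n(u_i,\infty)$ with arbitrary real $u_1,\ldots,u_n$.
\end{itemize}
Condition {\bf A1} covers dependent coordinates. Indeed, a centered vector-valued Gaussian process $\vk Y$ with covariance $r(s,t)\Sigma$ can be written as $\Sigma^{1/2}\vk X$. For $\vk u\ge\vk 0$, the event $\vk Y(t)>\vk u$ says that $\vk X(t)$ lies in $\{x:\Sigma^{1/2}x>\vk u\}$, and this set satisfies {\bf A1}.

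For $\vn\in(0,1]$ let $\vk Z'$ have law $\gamma$ and be jointly Gaussian with $\vk Z$, with cross-covariance $(1-\vn^2)I$. The {\it two-point exponent} of $K$ is
\[
\Lambda_K(\vn)=-\log\pk{\vk Z'\in K\mid\vk Z\in K}.
\]
Our main functional is
\begin{equation}\label{D}
\cD(T,K)=\min\Bigl\{L_K,\ \inf_{0<\vn\le1}\bigl(\cE(\vn)+\Lambda_K(\vn)\bigr)\Bigr\}.
\end{equation}
We drop the subscript $K$ when the set is clear. With $f_\vn(x)=\pk{\sqrt{1-\vn^2}\,x+\vn\vk Z\in K}$ we have
\begin{equation}\label{moments}
\int f_\vn\,d\gamma=\gamma(K),\qquad \int f_\vn^2\,d\gamma=\gamma(K)e^{-\Lambda(\vn)}.
\end{equation}

We use the following classical facts; see \cite{Bogachev,LT}.
\begin{itemize}
\item[\textbf{F1:}] If $M$ is the maximum of finitely many centered jointly Gaussian variables with variances at most $\sigma^2$, then $\E e^{y(M-\E M)}\le e^{y^2\sigma^2/2}$ for all real $y$.
\item[\textbf{F2:}] (Sudakov-Fernique) The expected maximum of a centered Gaussian process does not decrease when all canonical distances increase. (Sudakov) Over $m$ points at mutual distance at least $\delta$, it is at least $c\delta\sqrt{\log m}$.
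\item[\textbf{F3:}] For nonempty convex sets $A_0,A_1$, both $\log\gamma((1-y)A_0+yA_1)$ and $\Phi^{-1}(\gamma((1-y)A_0+yA_1))$ are concave in $y\in[0,1]$ (Pr\'ekopa, Ehrhard).
\item[\textbf{F4:}] If $\vk Z,\vk Z'$ have cross-covariance $\varrho I$, then $\pk{\vk Z\in K,\vk Z'\in K}=\sum_{k\ge0}\varrho^k\beta_k$, where $\beta_k$ is the squared norm of the $k$-th Hermite component of $1_K$. For $\varrho\ge0$ this probability is at most $\gamma(K)^{2/(1+\varrho)}$ (hypercontractivity).
\item[\textbf{F5:}] If the correlation function of a unit variance process is increased pointwise, then $p_{n,u}$ does not increase (\cite{Gordon85}; see also \cite[Lemma 5.1]{DHJT}).
\item[\textbf{F6:}] If a real random variable $\xi$ has density $\varphi m$ with $m$ log-concave, and $y_0$ is its median, then $\pk{\pm(\xi-y_0)>y}\le\Psi(y)$ for $y\ge0$ \cite{BL}.
\end{itemize}

\section{Estimates of the two-point exponent}

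We first record how $\Lambda$ depends on the scale and on the set.

\begin{lem}\label{basic}
i) $\Lambda$ is non-decreasing, $\Lambda(0+)=0$ and $\Lambda(1)=L$. If $0<\delta\le\vn\le1/2$, then $\Lambda(\vn)\le2(\vn/\delta)^2\Lambda(\delta)$.

ii) $\Lambda(\vn)\ge\vn^2L/2$ for $\vn\in(0,1]$.

iii) If $K\subset K'$, then $\Lambda_{K'}(\vn)\le\Lambda_K(\vn)+\log(\gamma(K')/\gamma(K))$.
\end{lem}

For an orthant, $\Lambda$ is a sum of one-dimensional terms, whose order is explicit.

\begin{sat}\label{orthant}
Let $K=\prod_{i=1}^n(u_i,\infty)$ and $\theta_i=h(u_i)\min(\vn,1/\kappa(u_i))$. Then
\[
\Lambda_K(\vn)\asymp\sum_{i=1}^n(\theta_i+\theta_i^2),\qquad \vn\in(0,1].
\]
In particular, $|\log\Psi(u)|\asymp h(u)/\kappa(u)+h(u)^2/\kappa(u)^2$ for all $u\in\R$.
\end{sat}

The proofs are given in Sections \ref{p.basic} and \ref{p.orthant}.

\section{Main Results}

\subsection{Coordinates with constant variance}

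\begin{theo}\label{main}
There are universal constants $c,C>0$ such that, for every centered Gaussian process with unit variance, every $n$ and every admissible $K\subset\R^n$,
\begin{equation}\label{mainineq}
c\,\cD(T,K)-C\ \le\ \log\frac{p(K)}{\gamma(K)}\ \le\ C\,\cD(T,K)+C.
\end{equation}
The lower bound holds for every convex $K$ with $\gamma(K)>0$.
\end{theo}

Since $p(K)\ge\gamma(K)$, Theorem \ref{main} and Proposition \ref{orthant} give \eqref{headline}. The proof also yields two estimates in which the covering number appears with exponent one. For admissible $K$ and $\vn\in(0,1/2]$,
\begin{align}
\frac{p(K)}{\gamma(K)}&\le N(\vn)\exp\Bigl(C(\Lambda(\vn)+1)+C\sqrt{\Lambda(\vn)+1}\;\frac{w(\vn)}{\vn}\Bigr),\label{up}\\
\frac{p(K)}{\gamma(K)}&\ge\frac13\min\bigl\{N(\vn),\,e^{\Lambda(\vn/6)}\bigr\}.\label{low}
\end{align}

\begin{korr}\label{examples}
Fix the process $X$, let $u\ge0$ and $h=h(u)$, and let $nh\to\infty$ in any manner.

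i) If $\log N(\vn)\sim D\log(1/\vn)$ as $\vn\to0$, with $D\in(0,\infty)$, then $\log(p_{n,u}/\Psi(u)^n)\sim D\log(nh)$.

ii) If $\log N(\vn)$ is of order $\vn^{-q}$ as $\vn\to0$, with $0<q<2$, then $\log(p_{n,u}/\Psi(u)^n)$ is of order
\[
(nh)^{\frac q{q+1}}+(nh^2)^{\frac q{q+2}}.
\]
\end{korr}

For a stationary process on an interval with $1-r(t)\sim a|t|^\alpha$ we have $D=2/\alpha$. Thus i) recovers the power $u^{2/\alpha}$ of \cite[Theorem 4.1]{DHJT}, uniformly in $n$. The processes in ii) are rougher than any covered by Pickands-type assumptions, and for them the number of coordinates and the level enter with different exponents.

The next theorem decides when a conjunction is likely. It does not follow from \eqref{mainineq} alone, because of the constant $c$ there.

\begin{theo}\label{threshold}
There are universal constants $c,C>0$ such that, for every centered Gaussian process with unit variance, every $n$ and every $u\in\R$, the following hold with $\kappa=\kappa(u)$.

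i) If $n|\log\Psi(u)|\le c\,(1+\cE(1/\kappa))$, then $p_{n,u}\ge3/4$.

ii) If $n|\log\Psi(u)|\ge C\,(1+\cE(1/\kappa))$, then $p_{n,u}\le\Psi(u)^{n/2}\le1/4$.
\end{theo}

This locates the median of $\sup_t\min_iX_i(t)$ for every Gaussian process. In the language of the perceptron, the transition for the weight set $T$ occurs when the number of patterns is of order
\[
\frac{1+\cE(1/\kappa(u))}{|\log\Psi(u)|}.
\]
For the sphere $S^{D-1}$ with $D\ge2$, the numerator is of order $D\log(2\kappa)$. As $u\to-\infty$ this agrees with the threshold $D\log|u|/\Phi(u)$ of Montanari, Zhong and Zhou \cite{MZZ}. For the cube $\{\pm D^{-1/2}\}^D$ the numerator is of order $D$ at every margin.

\subsection{General non-stationary coordinates}

We now let the target depend on $t$. Let $K_t\subset\R^n$, $t\in T$, be admissible sets that are totally ordered by inclusion. Two cases are of main interest. The process $\sigma(t)X(t)-b(t)$, with arbitrary $\sigma>0$ and trend $b$, leads to $K_t=((u+b(t))/\sigma(t),\infty)^n$. A vector-valued process with covariance $\sigma(s)\sigma(t)r(s,t)\Sigma$ and thresholds $\vk u\ge\vk0$ leads to $K_t=\{x:\Sigma^{1/2}x>\vk u/\sigma(t)\}$. Define
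\[
\gamma_*=\sup_{t\in T}\gamma(K_t),\qquad I_t=\log\frac{\gamma_*}{\gamma(K_t)},\qquad
T_t=\{s\in T:K_s\supset K_t\},\qquad \cD_t=\cD(T_t,K_t),
\]
where $\cD(T_t,\cdot)$ is computed for the restriction of $X$ to $T_t$.

\begin{theo}\label{moving}
Let $p$ be the supremum of $\pk{\exists_{t\in A}\,\vk X(t)\in K_t}$ over finite $A\subset T$. With universal constants,
\[
\sup_{t\in T}\,(c\,\cD_t-I_t)-C\ \le\ \log\frac p{\gamma_*}\ \le\ \sup_{t\in T}\,(C\,\cD_t-I_t)+C.
\]
\end{theo}

{\bf Remarks}: {\it a) Suppose that the coordinates are independent with unit variance but have different laws, as in \cite{DHJT}. Write $p_i=\pk{\exists_t\,X_i(t)>u_i}$ and $p=\pk{\exists_t\forall_i\,X_i(t)>u_i}$. Then $p\le\prod_ip_i$. Choosing $t$ as a function of $X_i$ alone gives $p\ge p_i\prod_{j\ne i}\Psi(u_j)$. Hence $\log(p/\prod_i\Psi(u_i))$ lies between the maximum and the sum of the numbers $\log(p_i/\Psi(u_i))$, and Theorem \ref{main} determines it up to constants depending on $n$. Our dimension-free statements use a common correlation function.\\
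b) We do not claim the upper bound in \eqref{mainineq} for convex sets that are not admissible.}

\section{Proofs}

We start with three lemmas on Gaussian measure. The first is due to Neeman \cite{Neeman}. It says that, for non-negatively correlated processes, half-spaces are the hardest sets to hit.

\begin{lem}\label{hit}
Let $\{V(t),t\in A\}$ be a finite centered Gaussian family with unit variances and non-negative correlations, and let $\vk V$ consist of $n$ independent copies. If $Q_t\subset\R^n$ are convex sets with $\gamma(Q_t)\ge\Psi(b)$, then
\[
\pk{\exists_{t\in A}\ \vk V(t)\in Q_t}\ge\pk{\max_{t\in A}V(t)>b}.
\]
\end{lem}

{\bf Proof:} We may assume that $\gamma(Q_t)<1$ for all $t$. Boundaries of convex sets are null, so by adding a small independent noise we may also assume that the correlation matrix $(\varrho_{st})$ is non-singular. Put $J(a)=\pk{\forall_t\,V(t)\le a_t}$ for $a\in\R^A$. Conditioning on $V(t)=a_t$ and differentiating gives
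\[
\partial_s\partial_tJ\ge0\quad(s\ne t),\qquad
\partial_t^2J+a_t\partial_tJ=-\sum_{s\ne t}\varrho_{st}\,\partial_s\partial_tJ.
\]
Let $(\vk V_y)_{0\le y\le1}$ be a Brownian motion whose value at $y=1$ is $\vk V$, and let
\[
a_t(y)=\Phi^{-1}\bigl(\pk{\vk V_1(t)\notin Q_t\mid\vk V_y}\bigr),\qquad y<1.
\]
This is a smooth function of $y$ and $\vk V_y(t)$. Denote its gradient in the second variable by $\eta_t$. Since $\Phi(a_t)$ is a martingale,
\[
da_t=\langle\eta_t,d\vk V_y(t)\rangle+\tfrac12a_t|\eta_t|^2dy.
\]
By It\^o's formula and the identity above, the drift of $J(a(y))$ equals
\[
-\frac14\sum_{s\ne t}\varrho_{st}\,\partial_s\partial_tJ\;|\eta_s-\eta_t|^2\le0.
\]
So $J(a(y))$ is a bounded supermartingale. As $y\uparrow1$ it converges to the indicator of $\{\forall_t\,\vk V(t)\notin Q_t\}$. Since $a_t(0)\le b$, this event has probability at most $J(b,\ldots,b)$. \QED

\medskip
The second lemma produces many starting points from which noise reaches $K$ at a moderate cost.

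\begin{lem}\label{thick}
For every convex $K$ and $\vn\in(0,1)$ there is a convex set $U$ such that
\[
\gamma(U)\ge\tfrac13\gamma(K)e^{\Lambda(\vn)}\qquad\text{and}\qquad f_\vn\ge e^{-C(\Lambda(\vn)+1)}\ \text{ on }U.
\]
\end{lem}

{\bf Proof:} We may assume $\gamma(K)<1$. By {\bf F3}, the function $a=\Psi^{-1}(f_\vn)$ is convex, and $m(y)=\gamma\{a\le y\}$ is log-concave. Fubini's theorem and \eqref{moments} give
\[
\int\varphi(y)m(y)\,dy=\gamma(K),\qquad 2\int\Psi(y)\varphi(y)m(y)\,dy=\gamma(K)e^{-\Lambda},
\]
where $\Lambda=\Lambda(\vn)$. Let $\xi$ have density $\varphi m/\gamma(K)$, so that $e^{-\Lambda}=2\E\Psi(\xi)$. Its median $y_0$ is non-negative because $m$ is non-decreasing. By {\bf F6},
\[
\Psi(y_0)\le e^{-\Lambda}\le4\Psi(y_0/2)\le2e^{-y_0^2/8}.
\]
In particular $y_0^2\le8(\Lambda+1)$. Take $U=\{a\le y_0+1\}$. On this set $f_\vn\ge\Psi(y_0+1)\ge e^{-C(\Lambda+1)}$. Using {\bf F6} again,
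\[
\frac13\le\frac12-\Psi(1)\le\pk{y_0\le\xi\le y_0+1}\le\frac{m(y_0+1)\Psi(y_0)}{\gamma(K)}\le\frac{\gamma(U)e^{-\Lambda}}{\gamma(K)}.
\]
This proves the lemma. \QED

\medskip
The third lemma bounds the neighbourhoods of an admissible set by its two-point exponent.

\begin{lem}\label{parallel}
Let $K$ be admissible and $\vn\in(0,1/2]$. There is a convex set $K^\sharp$ that contains $K/a$ for every $a\in[1-\vn^2/2,1]$ and satisfies
\[
\gamma(K^\sharp+sB)\le\gamma(K)\exp\Bigl(C(\Lambda(\vn)+1)+\frac{2s^2}{\vn^2}\Bigr),\qquad s\ge0.
\]
\end{lem}

{\bf Proof:} \underline{Case {\bf A1}}. Take $K^\sharp=K$. Let $U$ be given by Lemma \ref{thick}, and write $f_\vn\ge e^{-H}$ on $U$ with $H=C(\Lambda(\vn)+1)$. Put
\[
\rho=\sqrt{1-\vn^2},\qquad \alpha=(1+3\rho^2)^{-1/2}.
\]
Then $(2\alpha\rho)^2+(\alpha\vn)^2=1$ and $\alpha+\alpha\rho\ge1$. Consider a point $x=(x_1+y+e)/2$ with $x_1\in U$, $y\in K$ and $|e|\le s$. For every $z\in\R^n$,
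\[
2\alpha\rho\,x+\alpha\vn z=\alpha\Bigl(\rho x_1+\vn\Bigl(z+\frac{\rho e}{\vn}\Bigr)\Bigr)+\alpha\rho\,y.
\]
By convexity and {\bf A1}, the right side lies in $K$ whenever the expression in the outer brackets does. The Cauchy-Schwarz inequality gives $\gamma(S+v)\ge\gamma(S)^2e^{-|v|^2}$ for every Borel set $S$ and every vector $v$. Hence
\[
\pk{2\alpha\rho\,x+\alpha\vn\vk Z\in K}\ge e^{-2H-s^2/\vn^2}\qquad\text{for all }x\in\tfrac12\bigl(U+(K+sB)\bigr).
\]
The left side has $\gamma$-integral $\gamma(K)$. So by {\bf F3},
\[
\gamma(K)\ge e^{-2H-s^2/\vn^2}\sqrt{\gamma(U)\,\gamma(K+sB)}.
\]
Since $\gamma(U)\ge\gamma(K)/3$, the claim follows.

\underline{Case {\bf A2}}. Let $u_i^\sharp=u_i$ if $u_i\ge0$ and $u_i^\sharp=u_i/(1-\vn^2/2)$ otherwise. Take $K^\sharp=\prod_i(u_i^\sharp,\infty)$. With $g$ standard normal and $E$ unit exponential, Markov's inequality gives
\[
\gamma(K^\sharp+sB)\le e^{s^2/\vn^2}\prod_{i=1}^n\E e^{-(u_i^\sharp-g)_+^2/\vn^2}
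=e^{s^2/\vn^2}\prod_{i=1}^n\E\Psi\bigl(u_i^\sharp-\vn\sqrt E\bigr).
\]
By Proposition \ref{orthant}, it suffices to bound the $i$-th factor by $\Psi(u_i)e^{C(\theta_i+\theta_i^2)}$. If $\vn>1/\kappa(u_i)$, then $\theta_i+\theta_i^2\asymp|\log\Psi(u_i)|$, and the trivial bound $1$ is enough. Otherwise $u_i-u_i^\sharp\le\vn$ and $\theta_i=h(u_i)\vn$. Log-concavity of $\Psi$ gives $\Psi(u-y)\le\Psi(u)e^{h(u)y}$. So the factor is at most $\Psi(u_i)\E e^{\theta_i(1+\sqrt E)}\le\Psi(u_i)e^{C(\theta_i+\theta_i^2)}$. \QED

\subsection{Proof of Lemma \ref{basic}}\label{p.basic}
Write $1-\vn^2=e^{-\tau}$. By {\bf F4}, $\gamma(K)e^{-\Lambda}=\sum_ke^{-k\tau}\beta_k$. Hence $\Lambda$ is a concave non-decreasing function of $\tau$ that vanishes at $0$. For $\vn\le1/2$ we have $\vn^2\le\tau\le2\vn^2$, and i) follows. Hypercontractivity gives $\Lambda(\vn)\ge L\vn^2/(2-\vn^2)$, which implies ii). Claim iii) holds because $\pk{\vk Z\in K,\vk Z'\in K}$ increases with $K$. \QED

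\subsection{Proof of Proposition \ref{orthant}}\label{p.orthant}
By independence it suffices to treat $n=1$ and $K=(u,\infty)$. Define $\beta\in(0,\pi/2]$ by $\cos\beta=1-\vn^2$, so that $\beta\asymp\vn$. Differentiating the bivariate normal distribution function in the correlation yields
\begin{equation}\label{plackett}
1-e^{-\Lambda(\vn)}=\frac{h(u)}{\sqrt{2\pi}}\int_0^\beta e^{-\frac12u^2\tan^2(y/2)}\,dy\asymp h(u)\min\Bigl(\vn,\frac1{\max(1,|u|)}\Bigr).
\end{equation}
If $u\le1$, then $\Lambda(\vn)\le|\log\Psi(1)|$ and $\theta_1\le h(1)$. So \eqref{plackett} gives $\Lambda(\vn)\asymp\theta_1\asymp\theta_1+\theta_1^2$.

Let $u>1$. Then $\theta_1\asymp u\vn$ and $L\asymp u^2$. By \eqref{plackett} there is a universal $c_0\in(0,1/2)$ such that $\Lambda(\vn)\asymp u\vn$ whenever $u\vn\le c_0$. For $u\vn>c_0$, Lemma \ref{basic} ii) gives $\Lambda(\vn)\ge cu^2\vn^2$. The matching upper bound follows from Lemma \ref{basic} i) with $\delta=c_0/u$ if $\vn\le1/2$, and from $\Lambda\le L$ if $\vn>1/2$. The last assertion of the proposition is the case $\vn=1$. \QED

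\subsection{Proof of Theorem \ref{main}}
The upper bound is proved in Step 1. Steps 2 and 3 give lower bounds from the two parts of $\cE$, and Step 4 chooses the scale. In Steps 1--3 the scale $\vn$ is fixed and $H=\Lambda(\vn)+1$.

\medskip
{\bf Step 1. Upper bound.}

Let $\vn\le1/2$, let $A\subset T$ be finite with diameter at most $\vn$, and fix $t_0\in A$. Put
\[
r(t)=r(t,t_0)\in[1-\vn^2/2,1],\qquad Y(t)=X(t)-r(t)X(t_0),\qquad W=\max_{t\in A}Y(t).
\]
The process $Y$ is independent of $X(t_0)$, has variance at most $\vn^2$, and vanishes at $t_0$. Thus $W\ge0$, and Jensen's inequality gives $\E W\le w(\vn)$. Define $\vk Y$ from $\vk X$ in the same way.

Condition on $\vk X(t_0)=x$. If $\vk X(t)\in K$, then $x+\vk Y(t)/r(t)\in K^\sharp$, where $K^\sharp$ is the set from Lemma \ref{parallel}. Suppose that $\delta=\operatorname{dist}(x,K^\sharp)>0$, and let $v$ be the unit vector from $x$ towards the nearest point of the closure of $K^\sharp$. By convexity, $\vk X(t)\in K$ forces $\langle v,\vk Y(t)\rangle\ge r(t)\delta\ge\delta/2$. The process $\langle v,\vk Y(\cdot)\rangle$ has the law of $Y$. So the conditional probability of hitting $K$ on $A$ is at most $\pk{2W\ge\delta}$, and this bound is trivially true when $\delta=0$. Integrating in $x$, we get
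\begin{equation}\label{reduce}
\pk{\exists_{t\in A}\ \vk X(t)\in K}\le\gamma(K)\,\E e^{\ell(2W)},\qquad
\ell(s):=\log\frac{\gamma(K^\sharp+sB)}{\gamma(K)}.
\end{equation}
The function $\ell$ is non-negative and non-decreasing, and it is concave by {\bf F3}. Lemma \ref{parallel} gives $\ell(\vn\sqrt H)\le CH$. Therefore
\[
\ell(s)\le CH+C\sqrt H\,s/\vn,\qquad s\ge0.
\]
By {\bf F1}, the right side of \eqref{reduce} is at most $\gamma(K)\exp(CH+C\sqrt H\,w(\vn)/\vn)$. Every finite subset of $T$ splits into at most $N(\vn)$ sets like $A$. This proves \eqref{up}, and hence
\begin{equation}\label{up2}
\log\frac{p(K)}{\gamma(K)}\le C\bigl(1+\cE(\vn)+\Lambda(\vn)\bigr).
\end{equation}
Trivially $\log(p(K)/\gamma(K))\le L$. For $\vn>1/2$ we have $L\le8\Lambda(\vn)$ by Lemma \ref{basic} ii), so \eqref{up2} holds for all $\vn\in(0,1]$. The upper bound in \eqref{mainineq} follows.

\medskip
{\bf Step 2. Separated points.}

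From now on $K$ is any convex set with $\gamma(K)>0$. Let $\vn\le1/2$. For every integer $1\le M\le N(\vn)$ there are $M$ points of $T$ at mutual distance greater than $\vn/2$. Otherwise, the balls of radius $\vn/2$ around a maximal separated set would cover $T$ by fewer than $M$ sets of diameter at most $\vn$.

Distinct points $s,t$ of this family satisfy $r(s,t)<1-\vn^2/8$. For given $t$, at most one $s$ satisfies $r(s,t)<-1+\vn^2/32$. Indeed, this inequality means $\|X(s)+X(t)\|_2<\vn/4$, so two such points would be within $\vn/2$ of each other. All remaining pairs satisfy $|r(s,t)|\le1-(\vn/6)^2$. For them {\bf F4} gives
\[
\pk{\vk X(s)\in K,\ \vk X(t)\in K}\le\gamma(K)e^{-\Lambda(\vn/6)}.
\]
Let $S$ count the points $t$ of the family with $\vk X(t)\in K$. Then
\[
p(K)\ge\frac{(\E S)^2}{\E S^2}\ge\frac{\gamma(K)M}{2+Me^{-\Lambda(\vn/6)}}\ge\frac{\gamma(K)}3\min\bigl\{M,e^{\Lambda(\vn/6)}\bigr\}.
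\]
This proves \eqref{low}.

\medskip
{\bf Step 3. A small set of large width.}

We show that there is a universal $C_1\ge1$ such that, for $\vn\le1/4$,
\begin{equation}\label{local}
\frac{w(\vn)^2}{\vn^2}\ge C_1H\quad\Longrightarrow\quad p(K)\ge\frac1{12}\gamma(K)e^{\Lambda(\vn)}.
\end{equation}
Choose a finite set $A$ of diameter at most $\vn$ with $\E\max_AX\ge\frac12\vn\sqrt{C_1H}$, and fix $t_0\in A$. With $g$ standard normal and independent of $X$, define
\[
G=\sqrt{1-\vn^2}\,X(t_0)+\vn g,\qquad \rho(t)=\sqrt{1-\vn^2}\,r(t,t_0),\qquad R(t)=X(t)-\rho(t)G.
\]
Then $G$ is standard normal and independent of $R$. For $s,t\in A$,
\[
\vn^2\le\operatorname{Var}R(t)=1-\rho(t)^2\le2\vn^2,\qquad
\operatorname{Cov}(R(s),R(t))=r(s,t)-\rho(s)\rho(t)\ge\vn^2/2.
\]
Moreover, $|\rho(s)-\rho(t)|\le\frac12|d(s,t_0)^2-d(t,t_0)^2|\le\vn\,d(s,t)$. So
\[
\E(R(s)-R(t))^2=d(s,t)^2-(\rho(s)-\rho(t))^2\ge d(s,t)^2/4,
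\]
and {\bf F2} gives $\E\max_AR\ge\frac14\vn\sqrt{C_1H}$.

The variance of $R(t)$ depends on $t$, so we pass to a subset on which it is nearly constant. Write $\rho(t)=e^{-\tau(t)}$ and $\sqrt{1-\vn^2}=e^{-\tau_0}$. Then $\tau(t)\in[\tau_0,2\tau_0]$. Put
\[
F_\tau(x)=\pk{e^{-\tau}x+\sqrt{1-e^{-2\tau}}\,\vk Z\in K}.
\]
For $\tau\in[\tau_0,2\tau_0]$ we have $F_\tau=f_{\vn'}$ with $\vn\le\vn'\le\sqrt2\,\vn$, and $\Lambda(\vn)\le\Lambda(\vn')\le4\Lambda(\vn)$. By Lemma \ref{thick} there are a universal $C_2$ and sets $U_\tau$ such that
\begin{equation}\label{Utau}
\gamma(U_\tau)\ge\tfrac13\gamma(K)e^{\Lambda(\vn)},\qquad F_\tau\ge e^{-C_2H}\ \text{ on }U_\tau.
\end{equation}
Divide $[\tau_0,2\tau_0]$ into $J=\lceil5e^{C_2H}\rceil$ intervals of equal length, and split $A$ according to the interval that contains $\tau(t)$. By {\bf F1}, the expected maximum of $R$ over $A$ exceeds the largest of its expected maxima over the parts by at most $2\vn\sqrt{\log J}$. Put $b=\sqrt{2C_2H}$. If $C_1$ is large enough in terms of $C_2$, then some part $A'$ satisfies $\E\max_{A'}R\ge\sqrt2\,\vn b+2\vn$. By {\bf F1} again,
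\begin{equation}\label{half}
\pk{\max_{t\in A'}\frac{R(t)}{\sqrt{\operatorname{Var}R(t)}}>b}\ge\pk{\max_{t\in A'}R(t)>\sqrt2\,\vn b}\ge1-e^{-1}>\frac12.
\end{equation}

Let $I$ be the interval that corresponds to $A'$, and let $\tau_1$ be its left endpoint. The $k$-th Hermite component of $F_\tau$ is $e^{-k\tau}$ times that of $1_K$. Hence $\|\partial_\tau F_\tau\|_{L^2(\gamma)}\le\sqrt{\gamma(K)}/\tau_0$ for $\tau\ge\tau_0$. Consequently,
\[
\Delta:=\max_{t\in A'}|F_{\tau(t)}-F_{\tau_1}|\le\int_I|\partial_\tau F_\tau|\,d\tau
\qquad\text{satisfies}\qquad \|\Delta\|_{L^2(\gamma)}\le\frac{\sqrt{\gamma(K)}}J.
\]
By Chebyshev's inequality, the set $\{\Delta>\frac12e^{-C_2H}\}$ has measure at most $4\gamma(K)/25\le\gamma(U_{\tau_1})/2$. Remove it from $U_{\tau_1}$ and call the remainder $U'$. By \eqref{Utau},
\[
\gamma(U')\ge\tfrac16\gamma(K)e^{\Lambda(\vn)},\qquad
F_{\tau(t)}(x)\ge\tfrac12e^{-C_2H}\ge\Psi(b)\quad(x\in U',\ t\in A').
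\]

Perform the decomposition in each coordinate, so that $\vk X(t)=\rho(t)\vk G+\vk R(t)$. Given $\vk G=x$, the event $\vk X(t)\in K$ says that $\vk R(t)/\sqrt{\operatorname{Var}R(t)}$ lies in a convex set of Gaussian measure $F_{\tau(t)}(x)$. The correlations of $R$ are non-negative. So for $x\in U'$, Lemma \ref{hit} and \eqref{half} show that $K$ is hit on $A'$ with conditional probability at least $1/2$. Thus $p(K)\ge\gamma(U')/2$, which proves \eqref{local}.

\medskip
{\bf Step 4. Choice of the scale.}

Call $\vn\in\{2^{-2},2^{-3},\ldots\}$ {\it rich} if $\cE(\vn)\ge2C_1(\Lambda(\vn)+1)$. At a rich scale, either the hypothesis of \eqref{local} holds or $\log N(\vn)\ge\Lambda(\vn)\ge\Lambda(\vn/6)$. By Lemma \ref{basic} i), $\Lambda(\vn/6)\ge\Lambda(\vn)/72$. So \eqref{local} or \eqref{low} gives
\begin{equation}\label{rich}
\log\frac{p(K)}{\gamma(K)}\ge\frac{\Lambda(\vn)}{72}-\log12.
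\end{equation}
If no scale is rich, then letting $\vn\to0$ in \eqref{D} gives $\cD(T,K)\le2C_1$, and the lower bound follows from $p(K)\ge\gamma(K)$. Otherwise let $\vn$ be the largest rich scale. If $\vn=1/4$, then $\cD(T,K)\le L\le32\Lambda(\vn)$ by Lemma \ref{basic} ii). If $\vn<1/4$, then $2\vn$ is not rich, and Lemma \ref{basic} i) gives
\[
\cD(T,K)\le\cE(2\vn)+\Lambda(2\vn)\le(2C_1+1)(\Lambda(2\vn)+1)\le C(\Lambda(\vn)+1).
\]
In both cases \eqref{rich} yields the lower bound in \eqref{mainineq}. \QED

\subsection{Proof of Corollary \ref{examples}}
For $u\ge0$ we have $\kappa=1$ and $h\ge h(0)$. So Proposition \ref{orthant} gives $\Lambda(\vn)\asymp nh\vn+nh^2\vn^2$ and $L\asymp nh^2$. Dudley's bound \cite{LT} gives $w(\vn)\le C\int_0^\vn\sqrt{\log N(y)}\,dy$.

i) For $\vn=1/(nh)$ we have $\Lambda(\vn)\le C$ and $w(\vn)/\vn=O(\sqrt{\log(nh)})$. So \eqref{up} gives the upper estimate. For $\vn=\log^2(nh)/(nh)$ we have $\Lambda(\vn/6)\ge c\log^2(nh)$, and \eqref{low} gives the lower estimate.

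ii) By Dudley's bound, $\cE(\vn)$ is of order $\vn^{-q}$ for small $\vn$. The infimum of $\vn^{-q}+nh\vn+nh^2\vn^2$ has the stated order. It is attained at a scale that tends to zero, and it is $o(L)$. Now apply Theorem \ref{main}. \QED

\subsection{Proof of Theorem \ref{threshold}}
Put $K=(u,\infty)^n$, $L=n|\log\Psi(u)|$ and $\vn=1/\kappa$.

i) Let $V$ be a centered Gaussian process with covariance $\exp(-d(s,t)^2/(2\vn^2))$. This kernel is positive semidefinite because $d$ is a Hilbert space distance. With $\rho=\sqrt{1-\vn^2}$ and an independent standard normal variable $g$, the process $\widetilde X=\rho g+\vn V$ has unit variance and covariance
\[
1-\vn^2+\vn^2e^{-d(s,t)^2/(2\vn^2)}\ge1-d(s,t)^2/2=r(s,t).
\]
By {\bf F5}, it suffices to bound the conjunction probability of $\widetilde X$ from below.

The canonical metric of $V$ is at least $c\min(d/\vn,1)$. Apply the Sudakov bound to separated points as in Step 2, and the Sudakov-Fernique inequality to sets of diameter at most $\vn$. This gives
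\begin{equation}\label{Vwidth}
\sup_{A\subset T\text{ finite}}\E\max_{t\in A}V(t)\ge c\sqrt{\cE(\vn)}.
\end{equation}

Next we check that
\begin{equation}\label{logf}
\int|\log f_\vn|\,d\gamma=n\,\E|\log\Psi(\zeta)|\le C_3L,\qquad \zeta=\frac{u-\rho g}\vn.
\end{equation}
If $u\ge-1$, then $\vn=1$ and $\zeta=u$, so this is clear. Let $u<-1$. We use $|\log\Psi(\zeta)|\le C(\Phi(\zeta)+\zeta_+^2)$. Here $\E\Phi(\zeta)=\Phi(u)\le|\log\Psi(u)|$. Also $\zeta_+\le\kappa(u-g)_+$, and the bound $\Phi(u-y)\le\Phi(u)e^{-\kappa y}$ for $y\ge0$ gives $\E\zeta_+^2\le2\Phi(u)$. This proves \eqref{logf}.

By Markov's inequality, $f_\vn\ge e^{-10C_3L}\ge\Psi(b)$ on a set of $\gamma$-measure at least $0.9$, where $b=\sqrt{20C_3L}$. Condition on the $n$ copies of $g$ and apply Lemma \ref{hit} to $V$. For every finite $A$ we obtain
\[
p_{n,u}\ge0.9\;\pk{\max_{t\in A}V(t)>b}.
\]
By {\bf F1}, the right side exceeds $3/4$ once $\E\max_AV\ge b+3$. By \eqref{Vwidth}, such a set $A$ exists if $\cE(\vn)\ge C_4$ and $L\le c(1+\cE(\vn))$, with $C_4$ large and $c$ small. If instead $\cE(\vn)<C_4$, we take $c$ so small that $L\le1/4$. Then $p_{n,u}\ge e^{-L}\ge3/4$.

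ii) Let $\eta\in(0,1)$. Proposition \ref{orthant} gives $\Lambda(\eta\vn)\le C\eta L$. By the Sudakov bound, a set of diameter at most $\vn$ contains at most $\exp(Cw(\vn)^2/(\eta\vn)^2)$ points at mutual distance greater than $\eta\vn/2$. Together with $w(\eta\vn)\le w(\vn)$, this gives $\cE(\eta\vn)\le C\eta^{-2}\cE(\vn)$. So \eqref{up2} at the scale $\eta\vn$ yields
\[
\log\frac{p_{n,u}}{\Psi(u)^n}\le C\eta^{-2}(1+\cE(\vn))+C\eta L.
\]
Fix $\eta$ so that the last term is at most $L/4$. If the constant in the hypothesis of ii) is large enough, then the first term is also at most $L/4$, and $e^{-L/2}\le1/4$. \QED

\subsection{Proof of Theorem \ref{moving}}
For $s\in T_t$ we have $K_s\supset K_t$. So Theorem \ref{main}, applied on $T_t$ to the fixed set $K_t$, gives $p\ge\gamma_*\exp(-I_t+c\,\cD_t-C)$. This is the lower bound.

For the upper bound, fix a finite $A\subset T$ and let $A_k=\{t\in A:k\le I_t<k+1\}$ for $k\ge0$. In each nonempty $A_k$ choose $t_k$ and $t_k'$ for which $K_t$ is smallest and largest, respectively. Then $A_k\subset T_{t_k}$ and $\gamma(K_{t_k'})\le e\,\gamma(K_{t_k})$. By Lemma \ref{basic} iii),
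\[
\cD(T_{t_k},K_{t_k'})\le\cD_{t_k}+1.
\]
Theorem \ref{main}, applied on $T_{t_k}$ to the set $K_{t_k'}$, now gives
\[
\pk{\exists_{t\in A_k}\ \vk X(t)\in K_t}\le\gamma_*\exp\bigl(-k+C_5\cD_{t_k}+C\bigr).
\]
Let $S=\sup_t(2C_5\cD_t-I_t)$. It is non-negative because $\inf_tI_t=0$. We have $C_5\cD_{t_k}\le(S+k+1)/2$, so summing over $k$ gives
\[
\pk{\exists_{t\in A}\ \vk X(t)\in K_t}\le C\gamma_*e^{S/2}\sum_{k\ge0}e^{-k/2}\le C\gamma_*e^{S}.
\]
Taking the supremum over $A$ completes the proof. \QED

\end{document}
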